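# Condorcet Winners in Binary Voting: Exact Complexity and Tight Bounds for Anscombe's Paradox

Claude

*Autonomous unpublished manuscript*

**Abstract.** Voters decide on several independent binary issues and compare proposals by weighted Hamming distance. Baharav, Constantinescu and Wattenhofer showed that deciding whether a Condorcet-winning proposal exists is co-NP-hard. We prove that it is $\Sigma_2^p$-complete, already without weights. Moreover, for every $\varepsilon>0$, it is $\Sigma_2^p$-hard to distinguish instances with a Condorcet winner from instances in which *every* proposal is voted down by a $1-\varepsilon$ fraction of the electorate. This gap is optimal. We also determine the complexity for each fixed number of voters in each weighting model.

We then answer two of their questions on Anscombe's paradox. For shared weights, we find in deterministic polynomial time a majority-supported proposal that agrees with issue-wise majority on more than half of the weight. For individual weights, we determine the exact worst-case distance from issue-wise majority for every value $\ell$ of the maximum average topic weight. Their conjectured value is correct on $[1/3,1/2]$ and incorrect at every other $\ell$ that they left open.

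## 1 Introduction

A committee that settles several yes/no questions would like the resulting package to survive a vote against any other package. Such a package is a *Condorcet winner*. If all members weigh the issues alike, a Condorcet winner must follow the majority on each issue. The converse fails: an *issue-wise majority* (IWM) proposal can lose to another proposal (Ostrogorski's paradox), and even to its own opposite (Anscombe's paradox).

It may seem that one only has to compute the IWM and test it. But consider four voters and three equally important issues:

| | Issue 1 | Issue 2 | Issue 3 |
|---|---|---|---|
| $v_1$ | $+1$ | $+1$ | $+1$ |
| $v_2$ | $+1$ | $-1$ | $-1$ |
| $v_3$ | $-1$ | $+1$ | $-1$ |
| $v_4$ | $-1$ | $-1$ | $+1$ |

Every issue is tied, so all eight proposals are IWMs. The four proposals with $p_1p_2p_3=-1$ are Condorcet winners, and each of the others loses three to one against its opposite. Thus ties cannot be broken one at a time. We show that breaking them correctly adds a full quantifier to the complexity of the problem.

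### 1.1 Our Contribution

We use the models of Baharav, Constantinescu and Wattenhofer [3]. Issues are *unweighted*, carry *external* weights shared by all voters, or carry *internal* weights chosen by each voter.

**Condorcet winners.** Theorem 1 of [3] states that deciding whether a Condorcet winner exists is co-NP-hard without weights, for an odd number $n$ of voters. We show that the problem for general $n$ is $\Sigma_2^p$-complete. It stays hard if, in no-instances, every proposal has a rival preferred by $(1-\varepsilon)n$ voters (Theorem 1). For odd $n$ we obtain co-NP-hardness with the same gap, whereas the reduction in [3] produces a margin of one vote. The gap cannot be widened to $\varepsilon=0$, since an IWM never loses unanimously.

**Few voters.** We classify the problem for every fixed $n$ (Theorem 6). With external weights, a Condorcet winner always exists for up to four voters, and the problem is co-NP-complete for five and $\Sigma_2^p$-complete for six. With internal weights, three voters already give $\Sigma_2^p$-completeness.

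**Majority-supported proposals.** For external weights, [3] proves that some weakly majority-supported proposal lies within distance less than $1/2$ of a given IWM. It leaves open how to find one and suggests that pseudo-polynomial time may suffice. We give a polynomial-time algorithm (Theorem 7). For internal weights, we find the worst-case distance for every average weight vector (Theorem 8). Combined with a theorem of Li, Moulin, Sun and Zhou [13], this settles the tightness conjecture of [3] at every point (Corollary 9).

### 1.2 Further Related Work

Laffond and Lainé [12] observed that an unweighted Condorcet winner is an IWM. The distance guarantee for majority-supported proposals originates in the unweighted results of Fritsch and Wattenhofer [7] and Constantinescu and Wattenhofer [6]. The latter also give an algorithm by conditional expectations, on which ours builds.

Condorcet winners have been studied in other exponentially large domains. Bullinger and Gilboa [5] prove $\Sigma_2^p$-completeness for popular partitions in hedonic games, and Boehmer and Dierking [4] prove co-NP-hardness for voting on matchings. In those settings feasibility constraints link the individual decisions. Here every combination is feasible, and unweighted preferences are just Hamming distances. Bachmeier et al. [2] study hardness with a constant number of voters for ranked ballots.

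Testing a random combination of equations by two opposing inequalities is familiar from hardness results for learning halfspaces, such as that of Guruswami and Raghavendra [10]. Our setting adds three requirements: coefficients must be $\pm1$, the winner must never lose even by one vote, and all proposals must be defeated in no-instances.

## 2 Model and Notation

There are $n$ voters and $t$ issues. Voter $i$ has a vote $v_i\in\{\pm1\}^t$ and a non-negative weight vector $w_i$ of unit sum. Under external weights all $w_i$ equal one vector $w$, and in the unweighted model $w$ is uniform. Inputs use rational weights written in binary. Issues to which nobody gives weight are discarded.

Put $u_{i,j}=w_{i,j}v_{i,j}$ and $b_j=\sum_i u_{i,j}$. A proposal $p\in\{\pm1\}^t$ is an *IWM* if $p_jb_j\ge0$ for all $j$. Issue $j$ is *tied* if $b_j=0$. Voter $i$ prefers proposals with smaller distance $d_H(v_i,p,w_i)=\sum_{j:\,p_j\ne v_{i,j}}w_{i,j}$.

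We describe a rival $p'$ of $p$ by the *challenge* $z=(p-p')/2$. The challenges to $p$ are the vectors with $z_j\in\{0,p_j\}$ for all $j$, written $z\sqsubseteq p$. We say that $z$ *selects* $j$ if $z_j\neq0$. The *score* of voter $i$ is $s_i=\langle u_i,z\rangle$, and it is negative exactly when she strictly prefers $p'$. The *margin* is
$$M(z)=\sum_{i=1}^n\operatorname{sgn}\langle u_i,z\rangle .$$
As in [3], $p$ is a *Condorcet winner* if $M(z)\ge0$ for all $z\sqsubseteq p$. Rescaling $u_i$ by a positive factor does not affect this, so our reductions use unnormalized weights.

We use three simple facts.

- **(F1)** If $s+s'\ge0$, then $\operatorname{sgn}s+\operatorname{sgn}s'\ge0$.
- **(F2)** The scores of a challenge to an IWM sum to $\sum_j b_jz_j\ge0$.
- **(F3)** Under external weights, every Condorcet winner is an IWM [3, 12]. Indeed, the margin of the challenge selecting only $j$ has the sign of $p_jb_j$.

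## 3 Complexity of Determining a Condorcet Winner

This section proves our main result.

**Theorem 1.** *For every fixed $\varepsilon\in(0,1/2)$, it is $\Sigma_2^p$-hard to distinguish between the following kinds of unweighted instances.*

- *Yes: there is a Condorcet winner.*
- *No: for every proposal $p$ there is a proposal that at least $(1-\varepsilon)n$ voters strictly prefer to $p$.*

*For odd $n$, the same task is co-NP-hard.*

**Corollary 2.** *Deciding whether a Condorcet winner exists is $\Sigma_2^p$-complete in all three models. For odd $n$, it is co-NP-complete in the unweighted and external-weights models.*

*Proof.* Hardness follows from Theorem 1. The definition of the problem has the form $\exists p\,\forall z$. For odd $n$ and external weights no issue is tied, so by (F3) only one proposal needs checking. ∎

Theorem 1 also shows that requiring a supermajority does not help. For each fixed $\theta\in[1/2,1)$, it is $\Sigma_2^p$-complete to decide whether there is a proposal against which no rival collects more than $\theta n$ votes.

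We reduce from the following problem. It is $\Sigma_2^p$-complete [16, 17], and co-NP-complete when $X=\emptyset$.

> **Problem "Exists-Unsat"**
>
> **Input:** A 3-CNF formula $\varphi$ and a subset $X$ of its variables.
>
> **Output:** Is there $x\in\{\pm1\}^X$ such that the formula $\varphi_x$, obtained by fixing $X$ to $x$, is unsatisfiable?

The construction has three levels. A *layer* checks whether a challenge encodes a satisfying assignment. A *block* of layers converts such an assignment into a near-unanimous defeat. Finally, independent blocks ensure that proposals of the wrong form are defeated too.

### 3.1 A System of Equations

Introduce an unknown $z_k$ for each $k\in X$. Introduce further unknowns indexed by a set $Y$, which consists of the two literals $k^+,k^-$ of every variable $k$, two slack elements $C',C''$ for every clause $C$, and an element $o$. The equations are
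$$
\begin{aligned}
z_{k^+}+z_{k^-}-z_o&=0&&\text{for every variable }k,&&\text{(E1)}\\
\textstyle\sum_{\lambda\in C}z_\lambda-z_{C'}-z_{C''}-z_o&=0&&\text{for every clause }C,&&\text{(E2)}\\
z_k-z_{k^+}+z_{k^-}&=0&&\text{for every }k\in X.&&\text{(E3)}
\end{aligned}
$$
We write $(x,\mathbf1)$ for the vector equal to $x$ on $X$ and to $+1$ elsewhere.

**Lemma 3.** *Among vectors $z\sqsubseteq(x,\mathbf1)$, the only solution with $z_o=0$ is $z=0$. A solution with $z_o=1$ exists if and only if $\varphi_x$ is satisfiable.*

*Proof.* If $z_o=0$, then (E1), (E2) and (E3) in turn force all unknowns to vanish. If $z_o=1$, then (E1) says that the selected literals form a truth assignment. Equation (E2) can be met by a choice of slacks exactly when this assignment satisfies $C$. Equation (E3) can be met by $z_k\in\{0,x_k\}$ exactly when the assignment agrees with $x_k$. ∎

### 3.2 Layers

Let $m$ be the number of equations, and fix an even integer $L\ge\max\{2m,\,3|X|+2\}$ of linear size. A layer has one issue for each $k\in X$, and *copies* $y^1,\dots,y^L$ of each $y\in Y$. Each literal of a variable in $X$ has one additional copy $y^0$. The copy $*=o^1$ is called the *star*.

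A *test* is a list of homogeneous equations with coefficients $\pm1$ in which every issue of the layer occurs exactly once. We use three tests.

1. Take (E3) on the copies numbered $0$. For each $y$, add the equalities $z_{y^1}-z_{y^2}=0,\ \dots,\ z_{y^{L-1}}-z_{y^L}=0$.
2. Take Test 1 with the copies of each $y$ shifted cyclically by one place.
3. Take (E3) on the copies numbered $0$. Add every equation (E1) and (E2) twice, using a fresh copy for each occurrence of an unknown. Each $y$ has an even number of copies left, which we pair off by equalities.

Call the instances of (E3) *outer* and all other equations *inner*. The equalities in Tests 1 and 2 connect all copies of each $y$. So the inner equations of all three tests hold if and only if the copies of each $y$ agree and their common values satisfy (E1) and (E2).

We now define a random vote $c$ on the layer. Choose a test uniformly at random. Multiply the outer equation of $k$ by a random sign $\zeta_k$, and the $g$-th inner equation by a random sign $\eta_g$. Let $c_j$ be the resulting coefficient of issue $j$.

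The test, $\zeta$ and $\eta$ are mutually independent. Each of $\zeta$ and $\eta$ is a family of 4-wise independent uniform signs, drawn from an explicit sample space of polynomial size [1]. We multiply each family by one more independent uniform sign, so that it is symmetric under negation. Then $c$ and $-c$ have the same distribution, and $c$ restricted to $X$ is $\zeta$.

Let $W$ be a linear combination of the signs in one family, with coefficients not all zero. Then $\mathbb EW^4\le3(\mathbb EW^2)^2$, so $\Pr[W\neq0]\ge1/3$ by Cauchy–Schwarz. Together with symmetry, this gives
$$\Pr[W=\theta]\le2/3\quad\text{for every }\theta.\tag{1}$$

Let $c^\downarrow$ be $c$ with the star entry set to $-1$. Let $c^+$ and $c^-$ be $c$ with the entries of all copies set to $+1$ and to $-1$, respectively.

**Lemma 4.** *Fix $x\in\{\pm1\}^X$.*

*(a) If $\varphi_x$ is satisfiable, there is $z\sqsubseteq(x,\mathbf1)$ with $z_*=1$ such that $\langle c,z\rangle=0$ always.*

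*(b) If $\varphi_x$ is unsatisfiable, then for each $z\sqsubseteq(x,\mathbf1)$ there is an interval $I$ with integer endpoints, determined by $c$, such that*
$$\langle c^\downarrow,z\rangle,\ \langle c,z\rangle\ \in\ I\ \subseteq\ [\langle c^-,z\rangle,\langle c^+,z\rangle].$$
*If $z_*=1$, then moreover $\Pr[\langle c,z\rangle=\theta\mid I]\le8/9$ for every $\theta$.*

*Proof.* For (a), give each copy its value in the solution from Lemma 3. All equations of all tests then hold.

For (b), suppose first that $z_*=0$ or that some inner equation of some test fails. Take $I=[\langle c^-,z\rangle,\langle c^+,z\rangle]$, which depends only on $\zeta$. If $z_*=1$, condition on $\zeta$. With probability at least $1/3$, the chosen test has a failing inner equation. Given that test, $\langle c,z\rangle$ is a constant plus a nontrivial combination of the $\eta_g$. By (1), it differs from $\theta$ with probability at least $1/3$. This gives the bound $8/9$.

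Otherwise $z_*=1$ and all inner equations hold. By Lemma 3, some equation (E3) fails. Whichever test is chosen, $\langle c,z\rangle=\sum_{k\in X}\zeta_k\rho_k$, where $\rho_k\in[-2,2]$ is the left-hand side of (E3). Take the constant interval $I=[-2|X|-2,\,2|X|]$, which contains both required values. The probability bound follows from (1). All $L$ copies of $o$ are selected, so $\langle c^+,z\rangle\ge L-|X|\ge2|X|+2$. Likewise $\langle c^-,z\rangle\le-2|X|-2$. ∎

### 3.3 Blocks

We use the Kolmogorov–Rogozin inequality [15]. It states that there is an absolute constant $\kappa$, which we take to be a positive integer, such that independent integer-valued random variables $Z_r$ satisfy
$$\max_\theta\Pr\Big[\sum_rZ_r=\theta\Big]\le\kappa\Big(\sum_r\big(1-\max_\theta\Pr[Z_r=\theta]\big)\Big)^{-1/2}.\tag{2}$$

It suffices to prove Theorem 1 with $1-3\varepsilon$ in place of $1-\varepsilon$, where $\varepsilon=2^{-d}$ and $d\geq 3$ is an integer. Define the constants
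$$\alpha_0=(12\kappa d/\varepsilon)^2,\qquad q=2d\alpha_0/\varepsilon .$$

A block consists of $q$ disjoint layers. To generate a random vote on it, draw independent layer votes $c_1,\dots,c_q$ and an independent uniformly random $d$-element set $D\subseteq\{1,\dots,q\}$. Then toss an independent coin.

- With probability $\varepsilon$, the vote is *loyal*: it is $c_r^+$ in every layer $r$.
- Otherwise it is *regular*: it is $c_r^\downarrow$ for $r\in D$ and $c_r$ for $r\notin D$.

Say that a finitely supported integer random variable $Z$ *leans right* if $\mathbb Ef(Z)\ge0$ for every odd non-decreasing $f$. Equivalently, $\mathbb Eg(Z)\ge\mathbb Eg(-Z)$ for every non-decreasing $g$; to see this, take $f(s)=g(s)-g(-s)$. This property passes to independent sums, because
$$\mathbb Eg(Z_1+Z_2)\ge\mathbb Eg(-Z_1+Z_2)\ge\mathbb Eg(-Z_1-Z_2).$$

**Lemma 5.** *The random vote on a block has the following properties.*

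*(a) Its entry on each copy has mean at least $\varepsilon/2$.*

*(b) Suppose that every $\varphi_x$ is satisfiable and that $p$ is $+1$ on all copies. Then some challenge to $p$ has negative score with probability at least $1-2\varepsilon$.*

*(c) Suppose that $\varphi_x$ is unsatisfiable and that $p=(x,\mathbf1)$ in every layer. Then the score of every challenge to $p$ leans right.*

*Proof.* (a) The mean is $\varepsilon-(1-\varepsilon)d/q\ge\varepsilon/2$ on stars and $\varepsilon$ on other copies.

(b) In each layer use the challenge from Lemma 4(a), for the assignment that $p$ makes in that layer. A regular vote has score $-2\,|\{r\in D:(c_r)_*=1\}|$. This is negative with probability $1-2^{-d}$, and $(1-\varepsilon)^2\ge1-2\varepsilon$.

(c) Fix a challenge $z=(z^1,\dots,z^q)$ and an odd non-decreasing $f$. Let $s$ be the score of the regular vote, and put
$$s^0=\sum_r\langle c_r,z^r\rangle,\qquad s^\pm=\sum_r\langle c_r^\pm,z^r\rangle,\qquad G=\mathbb Ef(s^+).$$
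We have $s^-\le s\le s^0\le s^+$ and $s\ge s^0-2d$. By symmetry, $\mathbb Ef(s^0)=0$ and $\mathbb Ef(s^-)=-G$. In particular $G\ge0$. We must show that $\varepsilon G+(1-\varepsilon)\mathbb Ef(s)\ge0$, so it is enough to prove
$$\mathbb Ef(s)\ge-\varepsilon G.$$
Call a layer *active* if its star is selected, and let $\alpha$ be the number of active layers.

*Case $\alpha\le\alpha_0$.* The event that $D$ contains an active layer is independent of the $c_r$ and has probability at most $d\alpha_0/q\le\varepsilon$. Outside this event $s=s^0$, and on it $s\ge s^-$. Hence $\mathbb Ef(s)\ge-\varepsilon G$.

*Case $\alpha>\alpha_0$.* Let $I_1,\dots,I_q$ be the intervals from Lemma 4(b), and let $[A,B]$ be their sum. Then $s,s^0\in[A,B]\subseteq[s^-,s^+]$. Conditioned on $I_1,\dots,I_q$, the layers remain independent. By (2), each value of $s^0$ then has probability at most $3\kappa/\sqrt{\alpha_0}=\varepsilon/(4d)$.

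Every integer $\theta$ with $s<\theta\le s^0$ satisfies $A<\theta\le B$ and $\theta\le s^0<\theta+2d$. Telescoping therefore gives
$$f(s^0)-f(s)\le\sum_{\theta=A+1}^{B}\big(f(\theta)-f(\theta-1)\big)\,\mathbb I[\theta\le s^0<\theta+2d].$$
Each indicator has conditional expectation at most $\varepsilon/2$. Thus
$$-\mathbb Ef(s)\le\frac\varepsilon2\,\mathbb E[f(B)-f(A)]\le\frac\varepsilon2\,\mathbb E[f(s^+)-f(s^-)]=\varepsilon G.\qquad∎$$

### 3.4 Putting It Together

*Proof of Theorem 1.* Take $R=4/\varepsilon^3$ disjoint blocks and draw their votes independently. This makes a constant number of uniform choices from explicit sets of polynomial size. Create one voter for each outcome. The instance is constructed deterministically in polynomial time, and probabilities are now fractions of the electorate.

Suppose that $\varphi_x$ is unsatisfiable for some $x$, and let $p=(x,\mathbf1)$ in every layer. The score of any challenge to $p$ is a sum of independent block scores. These lean right by Lemma 5(c), so their sum does too. Taking $f=\operatorname{sgn}$ shows that the margin is non-negative. Hence $p$ is a Condorcet winner.

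Suppose instead that every $\varphi_x$ is satisfiable, and let $p$ be any proposal. If $p$ is $+1$ on all copies of some block, apply Lemma 5(b) there and select nothing elsewhere. At least $(1-2\varepsilon)n$ voters prefer the resulting rival.

Otherwise, select in each block one copy on which $p$ is $-1$. The score is a sum of $R$ independent signs, each with mean at most $-\varepsilon/2$ by Lemma 5(a). By Chebyshev's inequality, it is non-negative with probability at most $R/(\varepsilon R/2)^2=\varepsilon$. So $p$ is again defeated as required.

For odd $n$, start from $X=\emptyset$. The number of voters constructed is a multiple of $2^d$. Add one voter with vote $\mathbf1$. In the yes-case, $\mathbf1$ remains a Condorcet winner. In the no-case, the defeating fraction is at least $(1-2\varepsilon)(1-\varepsilon)\ge1-3\varepsilon$. ∎

## 4 A Fixed Number of Voters

Theorem 1 needs many voters. Weights can take their place, since one weighted comparison can check a whole system of equations.

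**Theorem 6.** *For each fixed $n$, deciding whether a Condorcet winner exists has the following complexity.*

| Voters | Unweighted | External weights | Internal weights |
|---|---|---|---|
| $n\le2$ | always exists | always exists | always exists |
| $n=3,4$ | always exists | always exists | $\Sigma_2^p$-complete |
| odd $n\ge5$ | in P | co-NP-complete | $\Sigma_2^p$-complete |
| even $n\ge6$ | in P | $\Sigma_2^p$-complete | $\Sigma_2^p$-complete |

*For internal weights and each $n\ge3$, hardness persists when, in no-instances, every proposal has a rival strictly preferred by $n-1$ voters.*

By (F2), the number $n-1$ is optimal. The proof is in Appendix A.

## 5 Anscombe's Paradox

Voter $i$ supports a proposal $p$ if $\langle u_i,p\rangle>0$ and opposes it if $\langle u_i,p\rangle<0$. Thus $p$ is *weakly majority-supported* if $M(p)\ge0$, and *strictly majority-supported* if $M(p)>0$. We ask how close to a given IWM such a proposal can be. After negating issues, we may assume that the given IWM is $\mathbf1$.

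### 5.1 External Weights

**Theorem 7.** *Given an external-weights instance and an IWM $p_{IWM}$, a deterministic polynomial-time algorithm finds a weakly majority-supported $p$ with $d_H(p,p_{IWM},w)<1/2$. If some issue of maximum weight is not tied, $p$ is strictly majority-supported.*

The existence proofs in [3, 6] show that a certain expectation is non-negative. Adding one artificial voter makes it at least $1/t^2$, and this slack lets us work with approximate conditional expectations. Appendix B gives the proof.

In [3], strict support is shown to exist under a weaker hypothesis: some untied issue is *relevant*, meaning that it lies in a minimal set of weight greater than $1/2$. That statement has no polynomial-time version unless P = NP.

To see this, take an instance $a_1,\dots,a_m$ of Partition [8]. Use these numbers as weights, and add an issue $*$ of weight $1/2$. Two voters agree on $*$ and vote $\mathbf1$ and $-\mathbf1$ on the rest. Their opinions on $p$ cancel unless $\sum_{j\le m}a_jp_j=0$, so any strictly supported proposal reveals an equal partition. If an equal partition exists, one of its halves together with $*$ shows that the untied issue $*$ is relevant.

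### 5.2 Internal Weights

Let $\tilde w=\frac1n\sum_iw_i$ be the average weight vector, and let $\tilde w(S)=\sum_{j\in S}\tilde w_j$. Define
$$\beta(\tilde w)=\min\{\tilde w(S):\tilde w(S)\ge1/2\}.$$
In every complementary pair of proposals, at least one is weakly supported. As observed in [3], some weakly supported proposal therefore lies within $\tilde w$-distance $\beta(\tilde w)$ of any IWM. We show that this bound is attained for every $\tilde w$.

**Theorem 8.** *Let $t\ge2$, and let $\tilde w$ be any positive vector of unit sum. There is an instance with average weight vector $\tilde w$ and unique IWM $\mathbf1$ in which every weakly majority-supported $p$ satisfies $d_H(p,\mathbf1,\tilde w)\ge\beta(\tilde w)$. If $\beta(\tilde w)>1/2$, the instance needs only two distinct weight vectors, both arbitrarily close to $\tilde w$.*

*Proof.* Suppose first that $\beta(\tilde w)>1/2$, so that $\gamma=\min_p|\langle\tilde w,p\rangle|$ is positive. Choose $\Delta\in\mathbb R^t$ with zero sum, no zero entry, and $\|\Delta\|_1<\min\{\gamma,\min_j\tilde w_j\}$. Let $v=\operatorname{sgn}\Delta$, and choose an integer $K>1/\min_j|\Delta_j|$. Put
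$$w^+=\tilde w+\Delta,\qquad w^-=\tilde w-\tfrac K{K+1}\Delta .$$
Take $K$ voters with vote $v$ and weights $w^+$, and $K$ voters with vote $-v$ and weights $w^-$. Add one voter with vote $-\mathbf1$ and weights $w^-$.

The average weight vector is $\tilde w$. Also
$$b_j=Kv_j(w_j^+-w_j^-)-w_j^-\ge K|\Delta_j|-1>0,$$
so $\mathbf1$ is the unique IWM. Since $\|\Delta\|_1<\gamma$, every voter judges every proposal as she would with weights $\tilde w$. The first $2K$ voters therefore cancel, and $M(p)=-\operatorname{sgn}\langle\tilde w,p\rangle$. A weakly supported $p$ thus has distance greater than $1/2$ from $\mathbf1$, and hence distance at least $\beta(\tilde w)$.

Now let $\beta(\tilde w)=1/2$. Choose a positive unit-sum vector $w^\circ$ with no subset of weight $1/2$. Take it so close to $\tilde w$ that $3\tilde w-w^\circ\ge0$ and that $\langle\tilde w,p\rangle>0$ implies $\langle w^\circ,p\rangle>0$. Apply the first construction to $w^\circ$, obtaining $n_0$ voters. Add $n_0$ pairs of voters with opposite votes and weights $(3\tilde w-w^\circ)/2$. This changes neither $M$ nor any $b_j$, and it makes the average weight vector $\tilde w$. Every $p$ at distance less than $1/2$ from $\mathbf1$ has $M(p)=-1$. ∎

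Following [3], let $g_\ell$ be the worst-case distance from an IWM to the nearest weakly supported proposal, over instances with $\max_j\tilde w_j=\ell$. The upper bounds in [3] are $(1+\ell)/2$ for $\ell<1/3$, and $\max\{\ell,1-\ell\}$ otherwise. They are proved tight there for $\ell>1/2$ and for $\ell=1/(2k+1)$, and conjectured to be tight everywhere.

**Corollary 9.** *Let $\ell\in(0,1)$, and let $k\ge0$ be the integer with $\frac1{2k+3}<\ell\le\frac1{2k+1}$. Then*
$$g_\ell=\begin{cases}\dfrac{2+3\ell}5&\text{if }\frac7{27}<\ell<\frac27,\\[2mm]\max\Big\{(k+1)\ell,\ \dfrac{k+2}{2k+2}(1-\ell)\Big\}&\text{otherwise.}\end{cases}$$
*The conjecture holds on $[1/3,1/2]$ and fails at every $\ell<1/3$ that is not the reciprocal of an odd integer.*

*Proof.* By Theorem 8, $g_\ell$ is the maximum of $\beta(\tilde w)$ over non-negative unit-sum vectors of any length with largest entry $\ell$. This quantity is Hill's share [11] for dividing indivisible bads between two agents. Li, Moulin, Sun and Zhou [13, Theorem 1 and Corollary 1] prove that it equals the displayed expression.

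For $k=0$ the expression is $\max\{\ell,1-\ell\}$. For $\frac1{2k+3}<\ell<\frac1{2k+1}$, each of the three linear functions displayed is strictly less than $(1+\ell)/2$. ∎

For example, $g_{1/4}=9/16$, while the conjectured value is $5/8$.

## 6 Conclusion and Future Work

Deciding the existence of a Condorcet winner is $\Sigma_2^p$-complete even without weights, and it stays hard when the alternative is that every proposal loses almost unanimously. We also classified all fixed electorate sizes and resolved the first and third open questions of [3].

Some questions remain. (i) The degree of our reduction depends on $\varepsilon$, and we do not know whether Theorem 1 holds with $\varepsilon=n^{-\Omega(1)}$. (ii) The hardness results in Theorem 6 use exponentially large weights, and we have not classified fixed $n$ with unary weights. (iii) We have not addressed the second question of [3], on the hardness of improving the distance guarantee for prescribed weight vectors.

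## A A Fixed Number of Voters

We prove Theorem 6. Membership in co-NP and in $\Sigma_2^p$ follows from Corollary 2. Under external weights, adding two voters with opposite votes changes no margin. So it suffices to prove hardness in that model for $n=5$ and $n=6$.

### A.1 The Easy Cases

For $n\le2$, every IWM is a Condorcet winner by (F1) and (F2).

For external weights and $n\in\{3,4\}$, let $p$ be the IWM of the first three voters. On each issue at most one of them disagrees with $p$. So, for every challenge to $p$, any two of $s_1,s_2,s_3$ have non-negative sum. If one of these scores is negative, the other two are positive, and the margin is non-negative. Otherwise only $s_4$ can be negative. In that case one of the first three scores is positive by (F2), since $p$ is also an IWM of all four voters.

Without weights there are at most $2^n$ distinct columns. Up to permuting identical columns, a proposal together with a challenge is described by $O(2^n)$ integers between $0$ and $t$. Exhaustive search is therefore polynomial for fixed $n$.

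### A.2 Five Voters with External Weights

Take an instance of Subset Sum [8] with positive integers $a_1,\dots,a_m$ and target $T>0$. Create the following issues.

| Issue | Weight | Votes of voters $1,\dots,5$ |
|---|---|---|
| item $j$ | $a_j$ | $+\ -\ -\ +\ +$ |
| target | $T$ | $-\ +\ -\ +\ +$ |
| $*$ | $1/2$ | $-\ -\ +\ +\ +$ |

By (F3), only $\mathbf1$ can be a Condorcet winner. Voters 4 and 5 have positive score on every nonzero challenge to it. So a challenge succeeds exactly when the first three scores are negative.

Let $A,B,C$ be the weights selected in the three rows. The condition is $|A-B|<C<A+B$, which means $C=1/2$ and $A=B=T$. Thus a Condorcet winner exists if and only if the Subset Sum instance has no solution.

### A.3 Six Voters with External Weights

We first pack equations into one. Let $A_1,\dots,A_m$ be the integer coefficient vectors of a homogeneous system in which every unknown occurs and $\|A_e\|_1\le6$ for all $e$. Put $a=\sum_{e=1}^m10^eA_e$. For $z$ with entries in $\{0,\pm1\}$,
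$$\langle a,z\rangle=0\iff z\text{ solves the system}.\tag{3}$$
Indeed, if equation $e$ is the first to fail, then $10^{e+1}$ does not divide $\langle a,z\rangle$. In particular, every $a_j$ is nonzero.

Extend (E1)–(E3) by unknowns $h_0,\dots,h_4$ and the equations
$$z_{h_1}-z_{h_2}=0,\qquad z_{h_3}-z_{h_4}=0,\qquad z_{h_1}+z_{h_3}-z_o=0,$$
$$2z_{h_0}-z_{h_1}-z_{h_2}+z_{h_3}+z_{h_4}=0.$$
Pack this system with the last equation as $A_m$, and put $K=10^m$. Then $\|a-KA_m\|_1<2K/3$.

Each unknown $j$ becomes an issue of weight $|a_j|$, on which voters 1 and 2 vote $\operatorname{sgn}a_j$ and $-\operatorname{sgn}a_j$. Add an issue $*$ of weight $1/2$, on which both vote $-1$. Their scores are $\pm\langle a,z\rangle-z_*/2$. Both are negative if $z_*=1$ and $\langle a,z\rangle=0$, and otherwise their signs cancel. The other voters vote as follows.

| Voter | $X,\ h_0$ | $Y,\ *$ | $h_1$ | $h_2$ | $h_3$ | $h_4$ |
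|---|---|---|---|---|---|---|
| 3 | $+$ | $+$ | $+$ | $+$ | $+$ | $-$ |
| 4 | $-$ | $+$ | $+$ | $-$ | $+$ | $+$ |
| 5 | $+$ | $+$ | $+$ | $+$ | $-$ | $+$ |
| 6 | $-$ | $+$ | $-$ | $+$ | $+$ | $+$ |

The issues in $X\cup\{h_0\}$ are tied, and all others have a strict majority for $+1$. By (F3), it suffices to consider proposals $p$ that are $+1$ outside $X\cup\{h_0\}$. Let $x$ be the restriction of such a $p$ to $X$. We show that $p$ is a Condorcet winner if and only if $\varphi_x$ is unsatisfiable.

Suppose that $\varphi_x$ is unsatisfiable. Every challenge has $s_3+s_4\ge0$ and $s_5+s_6\ge0$. By (F1), a negative margin requires $z_*=1$ and $\langle a,z\rangle=0$. By (3) and Lemma 3, the original unknowns then vanish, and the new equations force the $h_i$ to vanish too. So only $*$ is selected, and the margin is $2$. Hence $p$ is a Condorcet winner.

Suppose that $\varphi_x$ is satisfiable. Take the solution with $z_o=1$ from Lemma 3, and select $*$ and $h_0$ as well. If $p_{h_0}=+1$, also select $h_1,h_2$. Otherwise select $h_3,h_4$. All equations hold, so voters 1 and 2 have negative scores.

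Up to a total error below $K$, issue $h_0$ has weight $2K$, each of $h_1,\dots,h_4$ has weight $K$, and all other issues have weight $0$. So voters 4 and 6 in the first case, and voters 3 and 5 in the second, have scores within $K$ of $-2K$. Four of the six voters prefer the rival.

### A.4 At Least Three Voters with Internal Weights

Let $a$ pack the system (E1)–(E3) as in (3). For each $r\le\lfloor(n-1)/2\rfloor$, give the pair of voters $2r-1,2r$ its own copy of $X\cup Y$ as issues. If $n$ is even, add one more issue $\diamond$. Let $t$ be the total number of issues. We specify the vectors $u_i$, which determine votes and weights.

- On an issue $j$ of their own copy, the two voters of a pair have entries $2ta_j-t\,\mathbb I[j=o]$ and $-2ta_j-t\,\mathbb I[j=o]$.
- If $n$ is even, voter $n-1$ has entry $-t$ on $\diamond$.
- All other entries are $0$ on copies of $X$ and $1$ elsewhere.

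On each issue outside the copies of $X$, exactly $n-1$ voters have a positive entry. A proposal that is $-1$ on such an issue loses $n-1$ to $1$ when that issue is flipped.

So let $p$ be $+1$ on all these issues. For $z\sqsubseteq p$, let $z^r$ be its restriction to copy $r$. The scores of pair $r$ are
$$\pm2t\langle a,z^r\rangle-tz^r_o+\rho_r,$$
where $\rho_r\in[0,t-1]$ counts the selected issues that lie neither in copy $r$ nor in a copy of $X$.

Suppose that every $\varphi_x$ is satisfiable. In each copy, take a solution with $z_o=1$, and select $\diamond$ if it is present. All voters except voter $n$ have negative score.

Suppose that some $\varphi_x$ is unsatisfiable, and let $p$ use this $x$ in every copy. If $\langle a,z^r\rangle\ne0$, the scores of pair $r$ have opposite signs. Otherwise $z^r=0$ by (3) and Lemma 3, so both scores are non-negative. Voter $n$ always has non-negative score. For even $n$, the unpaired voter $n-1$ has negative score only if $\diamond$ is selected, and then voter $n$ has positive score. Hence $p$ is a Condorcet winner. ∎

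## B Anscombe's Paradox

We prove Theorem 7, starting with an estimation lemma. Deterministic approximate counting for knapsack [9] would suffice. For completeness, we give a short argument that uses the list-halving idea of [14].

**Lemma 10.** *Given rationals $a_0,\dots,a_m$ and $\delta>0$, one can compute $\mathbb E\operatorname{sgn}(a_0+\sum_{r=1}^m\xi_ra_r)$ to within $\delta$, where the $\xi_r$ are independent uniform signs. The algorithm is deterministic and runs in time polynomial in the input size and $1/\delta$.*

*Proof.* The case $m=0$ is trivial. Otherwise let $K=\lceil m/\delta\rceil$, and start with a list of $K$ copies of $a_0$. In round $r$, replace each entry $s$ by $s+a_r$ and $s-a_r$. Sort the result as $s_1\le\dots\le s_{2K}$, and keep the entries with even index. After round $m$, output the average sign of the list. All entries are signed sums of the inputs, so they have polynomial length.

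Let $f_r(s)=\mathbb E\operatorname{sgn}(s+\sum_{r'>r}\xi_{r'}a_{r'})$. This function is non-decreasing and takes values in $[-1,1]$. The average of $f_{r-1}$ before round $r$ equals the average of $f_r$ over the doubled list. Halving the list changes that average by
$$\frac1{2K}\sum_{i=1}^K\big(f_r(s_{2i})-f_r(s_{2i-1})\big)\in[0,1/K].$$
The total error is at most $m/K\le\delta$. ∎

*Proof of Theorem 7.* Assume that $p_{IWM}=\mathbf1$, so that $B_j=\sum_iv_{i,j}\ge0$ for all $j$. Let issue 1 have maximum weight. It suffices to find a strictly supported proposal when $B_1\ge1$. In the general case, add a voter with vote $\mathbf1$. This unties every issue, and a proposal with positive margin in the enlarged instance has non-negative margin in the original one.

Put $\Lambda(p)=\langle w,p\rangle=1-2d_H(p,\mathbf1,w)$. For uniformly random $p$, let $\iota_j=\mathbb E[p_j\operatorname{sgn}\Lambda(p)]$. Monotonicity of $\operatorname{sgn}$ gives $\iota_j\ge0$. For $j\neq1$, let $S=\sum_{r\ne1,j}w_rp_r$. Then
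$$\iota_1-\iota_j=\tfrac12\,\mathbb E\big[\operatorname{sgn}(S+w_1-w_j)-\operatorname{sgn}(S-w_1+w_j)\big]\ge0 .$$
Consequently
$$\iota_1\ge\sum_jw_j\iota_j=\mathbb E|\Lambda|\ge\mathbb E[p_1\Lambda]=w_1\ge1/t.$$
Multiplying $p$ coordinatewise by $v_i$ preserves the uniform distribution, so $\mathbb E[p_j\operatorname{sgn}\langle u_i,p\rangle]=v_{i,j}\iota_j$. It follows that
$$\mathbb E[\Lambda M]=\sum_jw_jB_j\iota_j\ge w_1\iota_1\ge1/t^2.$$

Now fix the coordinates of $p$ one at a time. For a partial assignment $\pi$,
$$\mathbb E[\Lambda M\mid\pi]=\sum_i\sum_jw_j\,\mathbb E[p_j\operatorname{sgn}\langle u_i,p\rangle\mid\pi].$$
If $p_j$ is fixed, the expectation on the right is, up to sign, of the form in Lemma 10. Otherwise it is half the difference of two such expectations. With $\delta=1/(4nt^3)$, we can therefore estimate the left-hand side to within $n\delta$ in polynomial time.

At each step, choose the value of the next coordinate that has the larger estimate. The true conditional expectation drops by at most $2n\delta$. The final proposal thus satisfies
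$$\Lambda(p)M(p)\ge1/t^2-2nt\delta>0.$$
Both $\Lambda$ and $M$ are odd functions, so one of $p$ and $-p$ has $\Lambda>0$ and $M>0$. Return that proposal. ∎
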